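# ON THE COMPLEX SOLUTIONS OF SUTHERLAND'S CONDITION IN TWO AND MORE DIMENSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sutherland's condition removes the three-body forces from a Bijl–Dingle–Jastrow state. We study it for complex, possibly anyonic, pair functions. In any dimension, every meromorphic solution splits into a Gaussian, a solution with nilpotent Hessian, and a Weierstrass solution over a commutative Frobenius algebra. In two and three dimensions this gives a complete explicit list. The list contains new non-separable anyonic states and no theta function of a genus two curve. We also prove that the Calogero–Moser operator over any such algebra is completely integrable.

## 1 Introduction

Many soluble quantum systems on a line have an eigenfunction of the form

$$\Psi=\prod_{i<j}\psi(r_i-r_j).\tag{1}$$

Such a product usually requires three-body forces. Sutherland [2] isolated the functional equation under which they reduce to pair forces. Calogero [3] found its general solution, $\psi'/\psi=\lambda\zeta(x)+\beta x$, where $\zeta$ is the Weierstrass function. Buchstaber and Perelomov [4] treated three different particles.

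In higher dimensions the three-body terms have mostly been kept [5, 6]. Azhari and Truong [1] formulated the condition for their removal in the plane, with $\psi$ complex so as to include anyons. Their solutions are Gaussians, holomorphic functions and a product of two Jacobi theta functions. They suggested that two-variable theta functions with three moduli should give more general ones, a question left open in [7]. They also noted that the harmonic potential was the only known case compatible with fractional statistics, and proposed the condition as a criterion of integrability. We know of no classification of the complex solutions beyond one dimension.

To pose the problem in $\mathbb R^d$, let $\langle u,v\rangle=\sum u_kv_k$ be the complex **bilinear** form on $\mathbb C^d$. The words "symmetric" and "orthogonal" refer to this form. Put $\psi=e^\phi$ and $F=\nabla\phi$. An exchange of particles multiplies $\psi$ by a constant, so $F$ is odd and single-valued, even for anyons. With $r_{ij}=r_i-r_j$, direct differentiation gives

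$$\frac1\Psi\sum_i\Delta_i\Psi=\sum_{i<j}\big[2\operatorname{div}F+N\langle F,F\rangle\big](r_{ij})-\sum_{i<j<k}\langle S,S\rangle ,\tag{2}$$

where $S=F(r_{ij})+F(r_{jk})+F(r_{ki})$. Sutherland's condition is therefore

$$\langle S,S\rangle=G(x_1)+G(x_2)+G(x_3),\qquad S=\sum_{i=1}^3F(x_i),\qquad x_1+x_2+x_3=0 .\tag{3}$$

We replace $G$ by its even part. When (3) holds, $\Psi$ is annihilated, away from the singularities, by $-\sum\Delta_i+\sum_{i<j}W(r_{ij})$, where

$$W=2\operatorname{div}F+N\langle F,F\rangle-(N-2)G .\tag{4}$$

In the plane $\langle S,S\rangle=4(\sum\partial_z\phi)(\sum\partial_{\bar z}\phi)$, so (3) is equation (13) of [1].

In section 2 we construct solutions of (3) from algebras. In section 3 we prove that they account for every solution, up to a nilpotent part. Section 4 lists all solutions for $d=2,3$ and settles the questions of [1] on theta functions and anyons. Section 5 deals with integrability.

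## 2 The one-dimensional case over an algebra

The one-dimensional solution rests on the Frobenius–Stickelberger identity

$$\big(\zeta(x_1)+\zeta(x_2)+\zeta(x_3)\big)^2=\wp(x_1)+\wp(x_2)+\wp(x_3),\qquad x_1+x_2+x_3=0.\tag{5}$$

A *Frobenius algebra* will mean a finite-dimensional commutative associative unital complex algebra $A$, with a linear form $\theta$ such that $\langle a,b\rangle=\theta(ab)$ is nondegenerate.

The function $\sigma(x;g_2,g_3)$ is entire in its three arguments, so its power series makes sense for $x,g_2,g_3\in A$. Then $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ are meromorphic maps $A\to A$. Identities between entire functions remain true for arguments in $A$. After clearing denominators, this applies to (5). Hence, for any $\lambda\in A$,

$$\phi=\theta\big(\lambda\log\sigma(x;g_2,g_3)\big),\qquad F=\lambda\zeta(x;g_2,g_3),\qquad G=\theta\big(\lambda^2\wp(x;g_2,g_3)\big)\tag{6}$$

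solve (3) in dimension $\dim A$.

Lifting a function to $A$ and applying $\theta$ is a known device. Strachan and Zuo [8] use it for Frobenius manifolds and integrable hierarchies, and Lau [9] studies related Toda systems. Our main point is the converse: equation (3) itself produces the algebra.

We add three remarks.

a) Adding a linear map to $F$ does not change $S$. Thus $\psi$ can always be multiplied by a Gaussian.

b) The algebra $\mathbb C\times\dots\times\mathbb C$ gives products of one-dimensional solutions, as in [1]. Algebras with nilpotent elements give non-separable solutions.

c) Let $H=DF$ be the Hessian of $\phi$. We call a solution *nilpotent* if $H(x)-H(x')$ is a nilpotent matrix for all $x,x'$. A holomorphic $\phi$ in the plane is an example.

## 3 The $d$-dimensional case

Let $U\subset\mathbb R^d$ be a connected dense open set with $U=-U$. We assume that $F$ and $G$ are *meromorphic* on $U$, that is, locally quotients of complex-valued real-analytic functions. A *solution* is an odd $F$ with symmetric Jacobian $H$ such that (3) holds at all triples of regular points.

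Nothing is assumed outside $U$. For $d\ge2$ this class contains theta functions, anyonic factors $z^\alpha\bar z^\beta$, and radial functions such as $\psi=e^{-|x|}$.

**Theorem 1.** *$F$ is a solution if and only if*

$$F(x)=Bx+\lambda\,\zeta(\pi x;g_2,g_3)+F_0(x),\tag{7}$$

*where:*

- *$B$ is a constant symmetric matrix;*
- *$\mathbb C^d=A\oplus V_0$ is an orthogonal decomposition, in which either summand may be zero, and $\pi$ is the projection on $A$;*
- *$A$ is a Frobenius algebra with $\theta(ab)=\langle a,b\rangle$, and $\lambda,g_2,g_3\in A$ with $\lambda$ invertible;*
- *$F_0$ is a nilpotent solution with values in $V_0$.*

Sufficiency follows from section 2, because the last two terms make orthogonal contributions to $S$. The rest of this section proves necessity.

### 3.1 Differential identities

Put $T_v(x)=D_vH(x)$ for $v\in\mathbb C^d$. The form $T(u,v,w)=\langle T_uv,w\rangle$ is totally symmetric, so $T_uv=T_vu$. Let $\mathcal H$ be the span of all $T_v(x)$, which is also the span of all $H(x)-H(x')$. By the identity theorem, the points in any one open set already give this span.

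For a triple as in (3), write $T^i=T(x_i)$ and

$$M_1=H(x_2)-H(x_3),\qquad M_2=H(x_3)-H(x_1),\qquad M_3=H(x_1)-H(x_2).$$

Let $\gamma=\nabla G$. Differentiating (3) with $x_3$ fixed gives

$$2M_3S=\gamma(x_1)-\gamma(x_2).\tag{8}$$

Differentiating (8) with $x_2$ fixed gives

$$T^1_S-M_3M_2=\tfrac12D\gamma(x_1).\tag{9}$$

Thus $M_3M_2$ is symmetric. Since $M_1+M_2+M_3=0$, the three matrices $M_i$ commute. Differentiating (9) with $x_1$ fixed gives

$$T^1_{M_1v}+T^2_vM_2+M_3T^3_v=0.\tag{10}$$

Equivalently,

$$T^1(M_1u,v,w)+T^2(u,M_2v,w)+T^3(u,v,M_3w)=0.\tag{11}$$

This is the tensor form of the determinant identity in [4, Lemma 1]. Because each $T^i$ is symmetric, (11) holds for all six ways of assigning $M_1,M_2,M_3$ to the three slots.

### 3.2 Separation of the nilpotent part

Choose a small connected open set of triples on which the number of distinct joint eigenvalues of the $M_i$ is maximal. There the joint generalized eigenspaces $E_a$, their projections $\Pi_a$ and the joint eigenvalues $\mu^a=(\mu^a_1,\mu^a_2,\mu^a_3)$ vary analytically. The $E_a$ are mutually orthogonal. Define

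$$\tau^a_i(v)=\operatorname{tr}(\Pi_aT^i_v)/\dim E_a .$$

We drop the index $a$ when it is fixed.

If $X$ commutes with $\Pi$, then $\operatorname{tr}(X\,d\Pi)=0$. Differentiating $\operatorname{tr}\Pi(M_3-\mu_3)=0$ therefore gives

$$d\mu_3=\tau_1(dx_1)-\tau_2(dx_2),\quad\text{and cyclically.}\tag{12}$$

Differentiating $\operatorname{tr}\Pi(M_j-\mu_j)^2=0$ gives $\operatorname{tr}\big(\Pi(M_j-\mu_j)T^i_v\big)=0$ for $i\ne j$. This also holds for $i=j$, because $\sum_j(M_j-\mu_j)=0$. Multiplying (10) by $\Pi$ and taking the trace, we obtain

$$\tau_1(M_1v)+\mu_2\tau_2(v)+\mu_3\tau_3(v)=0,\quad\text{and cyclically.}\tag{13}$$

We draw three consequences.

a) *If one $\tau_i$ vanishes identically, so does $\mu$.* Suppose $\tau_2\equiv0$. By (12), $\mu_3$ depends on $x_1$ alone. The identity

$$\det\big(H(x_1)-H(x_2)-\mu_3(x_1)\big)=0$$

then extends to all $x_2\in U$, and $x_2=x_1$ gives $\mu_3=0$. In the same way $\mu_1=0$, and so $\mu_2=0$.

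b) *If $\mu\not\equiv0$, then no $\mu_i$ vanishes identically.* Indeed $\mu_1\equiv0$ implies $\tau_2\equiv0$ by (12), and a) applies.

c) *If $\mu^a\not\equiv0$, then $\mu^b\not\equiv-\mu^a$ for every $b$.* Otherwise $\tau_i^b=-\tau_i^a$ by (12). Adding (13) for $a$ and for $b$ gives $\mu^a_2\tau^a_2+\mu^a_3\tau^a_3=0$, and cyclically. Hence each $\mu_i^a\tau_i^a$ vanishes, which contradicts a) and b).

Let $E_0$ be the eigenspace with $\mu\equiv0$, which may be trivial. After shrinking the open set, we have $\mu^a_i\neq0$ and $\mu^b\ne-\mu^a$ at every point, for all $a\ne0$ and all $b,i$.

We claim that each $T^i$ vanishes on $E_a\times E_b\times E_0$ when $a\ne0$. Regard the six forms of (11) as linear equations for three trilinear forms on this product. The nine operators "$M_i$ acting in slot $k$" commute, and so preserve the space of solutions. If this space is nonzero, it contains a joint eigenvector $(X_1,X_2,X_3)\neq0$. For this vector the equations read

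$$\mu^a_iX_i+\mu^b_jX_j=0\qquad(i\ne j).$$

It follows that all $\mu^a_iX_i$ equal one form $X$, and that all $\mu_i^bX_i$ equal $-X$. Since $\mu_i^a\neq0$, the form $X$ is nonzero, so $\mu^b=-\mu^a$. This contradiction proves the claim.

Thus every $T^i_v$ commutes with $\Pi_0$. Differentiating $[\Pi_0,M_3]=0$ now gives $[d\Pi_0,M_3]=0$. But $d\Pi_0$ is off-diagonal with respect to $E_0\oplus E_0^\perp$, and $M_3$ has disjoint spectra on these two spaces. Hence $d\Pi_0=0$.

So $V_0=E_0$ and $E=E_0^\perp$ are constant subspaces preserved by $\mathcal H$. By the identity theorem, $H(x)-H(x')$ is always nilpotent on $V_0$ and is generically invertible on $E$.

Subtract $H(x_0)x$ from $F$, where $x_0$ is a regular point, so that $H(x)\in\mathcal H$. Let $\pi$ be the projection on $E$. Then $\pi F$ is locally a function of $\pi x$. By (9), the same is true of $\pi\gamma$. The pair $\pi F,\pi\gamma$ satisfies (8).

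### 3.3 The invertible part

**Proposition 2.** *Let $\pi$ be a linear map of $\mathbb C^d$ onto a complex space $E$ with a nondegenerate symmetric form. Let $F,\gamma:U\to E$ be odd, meromorphic, and locally functions of $\pi x$. Suppose that the Jacobian $H$ of $F$ with respect to $\pi x$ is symmetric, that (8) holds, and that $\det(H(x)-H(x'))\not\equiv0$.*

*Then $E$ is a Frobenius algebra with $\theta(ab)=\langle a,b\rangle$. Up to a symmetric linear map, $F=\lambda\zeta(\pi x;g_2,g_3)$ with $\lambda$ invertible.*

*Proof.* We define $T$ and $\mathcal H$ on $E$ as before, and normalize $H(x)\in\mathcal H$.

**Step 1: continuation to the origin.** Equation (8) can be written as

$$2\big(H(x)-H(x+w)\big)\big(F(w)+F(x)-F(x+w)\big)=\gamma(x)+\gamma(x+w).\tag{14}$$

Given $w_0\in\mathbb R^d$, choose $x$ such that $x$ and $x+w_0$ are regular and $\det(H(x)-H(\cdot))\not\equiv0$. Solving (14) for $F(w)$ extends $F$ meromorphically across $w_0$. Equation (8) then extends $\gamma$.

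So $F$ and $\gamma$ are meromorphic on $\mathbb R^d$, and hence on a complex ball about $0$, where they are functions of $\pi x$. It suffices to identify the resulting germ at the origin of $E$. From now on all variables lie in $E$.

**Step 2: the pole is at most simple.** We have

$$\frac d{dt}H(x+ty)v=T_v(x+ty)\,y\in\mathcal Hy .$$

So the image of $H(x+ty)-H(x)$ lies in $\mathcal Hy$. This matrix is generically invertible, and therefore $\mathcal Hy=E$ for generic $y$.

For generic $y$ there is a Laurent expansion $F(ty)=\sum_{k\ge-q}t^kR_k(y)$. Here $k$ is odd and $R_k$ is rational and homogeneous of degree $k$. Put $w=ty$ in (14). If $q>1$, the lowest order gives $T_y(x)R_{-q}(y)=0$ for all $x$. Then $R_{-q}(y)$ is orthogonal to $\mathcal Hy=E$, and so vanishes. We may thus take $q=1$ and write $R=R_{-1}$.

The order $t^0$ of (14) is

$$T_y(x)R(y)=-\gamma(x).\tag{15}$$

In the order $t^2$ we eliminate $D_y^2\gamma$ by means of (15), and obtain

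$$12\,T_y(x)\big(R_1(y)-H(x)y\big)=\big(D_y^3H(x)\big)R(y).\tag{16}$$

**Step 3: $\mathcal H$ is a commutative algebra.** Put $P=DR$ and $P_v=D_vP$, evaluated at $y$ unless stated otherwise. The form $\langle P_uv,w\rangle$ is totally symmetric. Homogeneity gives $Py=-R$ and $P_vy=P_yv=-2Pv$.

Let $\mathcal P$ be the span of the values of $P$. It contains all $P_v$. It lies in $\mathcal H$, because $P(y)=\lim_{t\to0}t^2H(ty)$.

By (15), $\langle R(y),My\rangle$ is independent of $y$ for $M=T_v(x)$, and hence for every $M\in\mathcal H$. Two differentiations in $y$ give

$$PM+MP=-P_{My}\qquad(M\in\mathcal H).\tag{17}$$

For $M=P_v$ this reads $PP_v+P_vP=2P_{Pv}$. Consider the three numbers obtained by letting $P$ act on one of the arguments of $\langle P_uv,w\rangle$. The last identity says that each is the mean of the other two. They are therefore equal, that is, $[P,P_v]=0$. Commuting (17) with $P$ then gives

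$$[P(y)^2,M]=0\qquad(M\in\mathcal H).\tag{18}$$

Next we show that $\mathcal PE=E$. By (17), the subspace $Y=\mathcal PE$ is preserved by $\mathcal H$. It contains $R(y)$, and so by (15) it contains all values of $\gamma$. Since $M_3$ is generically invertible and preserves $Y$, (8) gives $S\in Y$. Differentiating with $x_3$ fixed gives $M_3E\subset Y$. Hence $Y=E$.

We now show that $P$ is generically invertible. Choose $y_0$ so that $P(y_0)$ has the largest possible number of nonzero eigenvalues, counted with multiplicity. Write $E=E'\oplus E''$, with $P(y_0)^2$ invertible on $E'$ and nilpotent on $E''$. By (18), $\mathcal H$ preserves both spaces. For $y$ near $y_0$, $P(y)$ is invertible on $E'$, so by maximality it is nilpotent on $E''$. Hence every element of $\mathcal P$ has trace zero on $E''$.

By (17), $\mathcal P$ is closed under $(a,b)\mapsto ab+ba$, so it contains the powers of its elements. All its elements are therefore nilpotent on $E''$. Jacobson's theorem [10] states that a linear space of nilpotent matrices closed under $ab+ba$ generates a nilpotent associative algebra. As $\mathcal PE''=E''$, this forces $E''=0$.

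Differentiating (18), we see that $D_v(P^2)=2P_{Pv}$ commutes with $\mathcal H$. Since $P$ is invertible, so does every $P_v$, and so does $P=-\frac12P_y$. Thus

$$\mathcal P\subset\mathcal H\subset\mathcal C,$$

where $\mathcal C$ is the commutant of $\mathcal P$. Also $\mathcal Py_0=E$, because $P_vy=-2Pv$. So $\dim\mathcal P\ge\dim E$. An element of $\mathcal C$ that kills $y_0$ kills $\mathcal Py_0=E$, so $\dim\mathcal C\le\dim E$.

The three spaces therefore coincide, and form a commutative unital algebra $A$ of symmetric operators. Identify $A$ with $E$ by $a\mapsto ae$, where $e$ is any cyclic vector. With $\theta(a)=\langle ae,e\rangle$ we have $\theta(ab)=\langle a,b\rangle$.

**Step 4: the Weierstrass equation.** Now $H(x)$ is multiplication by an element $F'(x)\in A$. The symmetry of the derivatives gives $D_y^kH=F^{(k+1)}y^k$, where primes denote derivatives along the unit of $A$. The values of $F''$ span an ideal containing all $T_v(x)$, and so generate $A$. Hence an element annihilated by every $F''(x)$ is zero.

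Equation (15) says that $F''(x)\,yR(y)$ is independent of $y$. So $R(y)=\lambda/y$ for a constant $\lambda\in A$. This constant is invertible because $P=-\lambda/y^2$ is. Equation (16) becomes

$$12F''(x)\big(R_1(y)/y-F'(x)\big)=\lambda F''''(x).$$

Hence $R_1(y)=cy$ for a constant $c\in A$, and $p=(c-F')/\lambda$ satisfies

$$p'''=12pp',\qquad p(ty)=(ty)^{-2}+O(t^2).$$

Two integrations give $p'^2=4p^3-g_2p-g_3$ with $g_2,g_3\in A$.

Write $p(ty)=\sum_{k\ge0}c_k\,(ty)^{2k-2}$, with $c_0=1$ and $c_1=0$. The differential equation expresses $(8k+4)c_k$ as a polynomial in $g_2$, $g_3$ and the earlier coefficients. This is the recursion satisfied by the coefficients of $\wp$. So $p=\wp(x;g_2,g_3)$. As $F$ is odd, $F=\lambda\zeta(x;g_2,g_3)+cx$. ∎

To finish the proof of Theorem 1, apply Proposition 2 to $\pi F$. By section 2, $\pi F$ solves (3). Then $F_0=F-\pi F$ solves (3) with $G-\theta(\lambda^2\wp)$ in place of $G$, and it is nilpotent by section 3.2. ∎

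## 4 Two- and three-dimensional models

We first determine $F_0$ when $V_0$ is small.

**Lemma 3.** *If $\dim V_0=3$, the nilpotent solutions with values in $V_0$ are, up to a quadratic form,*

$$\phi_0=k(t)+\nu\,u\,\zeta(t;g_2,g_3),\qquad t=\langle n,x\rangle,\quad u=\langle m,x\rangle .\tag{19}$$

*Here $n\neq0$ and $m$ lie in $V_0$, with $\langle n,n\rangle=\langle n,m\rangle=0$ and $\langle m,m\rangle=1$. The constants $\nu,g_2,g_3$ are complex, and $k'$ is any odd meromorphic function on $U$ that locally depends on $t$ alone.*

*If $\dim V_0=2$, only the term $k(t)$ occurs. If $\dim V_0\le1$, $\phi_0$ is quadratic.*

*Proof.* Normalize $H(x_0)=0$, so that every $H(x)$ is nilpotent. From $\operatorname{tr}(H(x)-H(x'))^2=0$ we get $\operatorname{tr}H(x)H(x')=0$. So $\mathcal H$ is a totally isotropic subspace of the traceless symmetric operators on $V_0$. For $\dim V_0=1,2,3$ these form a nondegenerate space of dimension $0,2,5$. Hence $\dim\mathcal H\le0,1,2$ respectively.

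Suppose that $\dim\mathcal H=2$ and that $\operatorname{tr}X^3\not\equiv0$ on $\mathcal H$. This cubic is a product of linear forms. One of them must vanish on all $H(x)$, which is impossible. So in every case $\mathcal H$ consists of nilpotent operators.

If they all have square zero, they have rank at most one, and $\mathcal H\subset\mathbb C\,n\otimes n$ for a null vector $n$.

Otherwise take $K\in\mathcal H$ with $K^2\neq0$. Then $K^2$ has rank one, and $K$ kills its null image. A traceless symmetric operator that kills $n$ is a combination of $n\otimes n$ and $n\otimes m+m\otimes n$. So for suitable $n,m$ we have $K=n\otimes m+m\otimes n$ and $K^2=n\otimes n$. For $X\in\mathcal H$, polarization gives $\operatorname{tr}XK=\operatorname{tr}XK^2=0$. So $Xn$ is orthogonal to $m$ and $n$, and is thus a multiple of $n$. Nilpotency gives $Xn=0$. Hence $\mathcal H\subset\operatorname{span}(K,K^2)$.

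Integrating, we find in all cases

$$F_0=f(t)\,m+\big(uf'(t)+k'(t)\big)n,$$

with $f$ and $k'$ odd, and $f=0$ if $\dim V_0=2$.

By (8), $\gamma(x_1)-\gamma(x_2)$ is a multiple of $n$. Since $\gamma$ is an odd gradient, $\gamma=\gamma_*(t)\,n$ locally. Then (8) reduces to the same equation for the scalars $f,\gamma_*$. Either $f$ is linear, or Proposition 2 applies with $E=\mathbb C$ and $\pi x=t$. In both cases $f=\nu\zeta(t)+ct$.

Conversely, (19) gives $\langle S,S\rangle=\nu^2(\sum\zeta(t_i))^2$, and (5) applies. ∎

In the plane let $z=\xi+i\eta$. After complexification, $z$ and $\bar z$ are independent coordinates.

**Theorem 4.** *Up to a quadratic form and the exchange $z\leftrightarrow\bar z$, the solutions in the plane are exactly the following. All constants are complex.*

*(I) $\phi=k(z)$, where $k'$ is odd and meromorphic on $U$.*

*(II) $\phi=\lambda_1\log\sigma(u;g_2,g_3)+\lambda_2\log\sigma(v;\tilde g_2,\tilde g_3)$, where*

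$$u=\xi\cos\vartheta+\eta\sin\vartheta,\qquad v=-\xi\sin\vartheta+\eta\cos\vartheta .$$

*(III) With $\kappa\neq0$,*

$$\phi=\kappa\,\bar z\,\zeta(z;g_2,g_3)+\Big(\alpha+\beta_2\frac{\partial}{\partial g_2}+\beta_3\frac{\partial}{\partial g_3}\Big)\log\sigma(z;g_2,g_3).$$

*Proof.* We use Theorem 1 and Lemma 3. The case $A=0$ gives (I). The cases $A=\mathbb C$ and $A=\mathbb C\times\mathbb C$ give (II), by the homogeneity of $\sigma$.

The only other algebra is $\mathbb C[\epsilon]/(\epsilon^2)$. Here $\epsilon A$ is a null line, say $z=0$. Take the cyclic vector $e$ of Step 3 to be $(z,\bar z)=(1,0)$, and scale $\epsilon$ so that $x=z+\epsilon\bar z/2$. Then $\theta(a+b\epsilon)=b$. Write $\lambda=2\kappa+\alpha\epsilon$, and take the invariants to be $g_j+\epsilon\beta_j/(2\kappa)$. The coefficient of $\epsilon$ in $\lambda\log\sigma$ is (III). ∎

In three dimensions the Frobenius algebras are $\mathbb C^3$, $\mathbb C\times\mathbb C[\epsilon]/(\epsilon^2)$ and $\mathbb C[\epsilon]/(\epsilon^3)$. So, up to a quadratic form, **the solutions for $d=3$ are exactly**:

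- the sums of a solution (I)–(III) in a nondegenerate complex plane and a term $\lambda\log\sigma$ along its normal;
- the functions (6) for $A=\mathbb C[\epsilon]/(\epsilon^3)$;
- the functions (19).

We now return to the questions raised in [1].

a) **Genus two theta functions are not solutions.** Let $\Theta$ be the theta function of a smooth curve of genus two. Let $\psi=\Theta(Lx+c)^\lambda$ times a Gaussian, where $L$ is any invertible complex matrix and $\lambda\ne0$. The poles of $F$ in $\mathbb C^2$ form the inverse image of the theta divisor, which is a copy of the curve. In (I)–(III) the poles form a union of complex lines. Such a line would give a nonconstant holomorphic map from $\mathbb C$ to a curve of genus two, and no such map exists.

b) **There are anyonic solutions that are neither holomorphic nor separable.** Family (III) is not separable in any orthogonal coordinates, because its space $\mathcal H$ contains a nonzero nilpotent operator. A simple member is

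$$\psi=z^\alpha\exp\big(\kappa\,\bar z/z-\omega z\bar z\big).\tag{20}$$

For it $G=4\alpha\kappa/z^2-4\kappa^2\bar z/z^3$, and (4) gives

$$W=-8\kappa^2\frac{\bar z}{z^3}+\frac{8\kappa(\alpha-1)}{z^2}+4N\omega^2z\bar z-8\omega-4N\alpha\omega .\tag{21}$$

The statistical parameter $\alpha$ is arbitrary. For $\alpha\ge0$ and $\omega>0$, $\Psi$ is square integrable in the relative coordinates. For $N=2$, (21) is the known superintegrable potential E8 [11]. The $N$-body state and the elliptic family (III) appear to be new.

c) **With a real potential, anyons interact only harmonically.** More precisely, *if $W$ is real-valued, then either $W$ is a polynomial of degree at most two, or the solution is of type (II) with real $\vartheta$.* In the second case $F$ is linear or is singular along a whole line through the origin, so the particles cannot be braided with a nontrivial phase.

To prove this, consider first type (I). There $G=0$, and (4) shows that $\partial_{\bar z}^2W$ is constant. By reality $\partial_z^2W$ is constant too. So all third derivatives of $W$ vanish.

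In type (III), and in type (II) with non-real $\vartheta$, $W$ is meromorphic on $\mathbb C^2$. Its poles lie on lines $z=\text{const}$, or on lines $u=\text{const}$ and $v=\text{const}$. Complex conjugation sends these lines to lines of other directions, while it preserves the polar set of a real $W$. So $W$ is entire.

This excludes type (III), where $W$ has the leading pole $-8\kappa^2\bar z/z^3$. In type (II) we have $\zeta(u)=O(1+|u|)$ and $\wp(u)=O(1)$ outside fixed small discs around the poles, and likewise in $v$. By (4) and the maximum principle, $W=O(1+|u|^2+|v|^2)$. Liouville's theorem completes the proof.

## 5 Integrable models

The Calogero–Moser system can be lifted to $A$ as well. In the quantum case this needs a proof, because each repeated contraction of derivatives produces a factor in $A$.

**Theorem 5.** *Give $\mathbb C^d$ any Frobenius algebra structure with $\theta(ab)=\langle a,b\rangle$, and let $C,g_2,g_3$ be elements of this algebra. Then*

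$$\mathcal L=-\sum_{i=1}^N\Delta_i+2\sum_{i<j}\theta\big(C\,\wp(r_i-r_j;g_2,g_3)\big)$$

*is a polynomial in $dN$ algebraically independent commuting differential operators.*

*Proof.* For scalar variables put $u_{ij}=C\wp(r_i-r_j)$ and

$$I_k=\sum u_{i_1i_2}\cdots u_{i_{2j-1}i_{2j}}\,p_{i_{2j+1}}\cdots p_{i_k},\qquad k=1,\dots,N.$$

The sum runs over all choices of $k$ particles and of $j\ge0$ disjoint pairs among them. Oshima and Sekiguchi [12] proved that the operators obtained by replacing $p_i$ by $\partial_i$ commute.

With derivatives ordered to the right, the commutator of two such operators has the symbol $\sum_{s\ge1}\{I_k,I_l\}_s/s!$, where

$$\{I,J\}_s=\sum_{i_1,\dots,i_s}\big(\partial_{p_{i_1}}\!\cdots\partial_{p_{i_s}}I\big)\big(\partial_{r_{i_1}}\!\cdots\partial_{r_{i_s}}J\big)-(I\leftrightarrow J).$$

Give $p_i$ weight 1 and $C$ weight 2. The $s$-th term has weight $k+l-s$, so each $\{I_k,I_l\}_s$ vanishes separately. As in section 2, these identities remain true over the algebra $A$.

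Let $e_1,\dots,e_d$ be the standard basis, and put $\chi=\sum_\alpha e_\alpha^2\in A$. For $a\in A$, let $J_k(a)$ be the operator with symbol $\theta(aI_k)$, where now $r_i,p_i\in A$. A derivative with respect to the $\alpha$-th component of $r_i$ or $p_i$ inserts a factor $e_\alpha$. Moreover

$$\sum_\alpha\theta(Xe_\alpha)\,\theta(Ye_\alpha)=\theta(XY).$$

So the first of the $s$ contractions joins the two traces, and each of the others contributes a factor $\chi$. The $s$-th term of the symbol of $[J_k(a),J_l(b)]$ is therefore

$$\frac1{s!}\,\theta\big(ab\,\chi^{s-1}\{I_k,I_l\}_s\big)=0 .$$

Thus the $dN$ operators $J_k(e_\alpha)$ commute. Their principal symbols are the components of the elementary symmetric functions of $p_1,\dots,p_N\in A$. These are independent, because their Jacobian is invertible when all $p_i-p_j$ are invertible. Finally,

$$\mathcal L=2J_2(1)-\sum_\alpha J_1(e_\alpha)^2 .\qquad∎$$

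Now take $F=\lambda\rho\coth(\rho x)$ with $\lambda,\rho\in A$, which includes $F=\lambda/x$. This is (6) plus a linear term, with $g_2=\frac43\rho^4$ and $g_3=-\frac8{27}\rho^6$. Up to constants, $F^2=\lambda^2\wp$ and $F'=-\lambda\wp$. Also $\operatorname{div}F=\theta(\chi F')$. So (4) gives

$$W=2\,\theta\big(\lambda(\lambda-\chi)\wp\big)+\text{const}.$$

These Jastrow states are therefore eigenfunctions of completely integrable Hamiltonians, for every $A$ and every $N$. For $A=\mathbb C[\epsilon]/(\epsilon^2)$ we have $\chi=2\epsilon$, and $\rho=0$ gives (21) with $\omega=0$.

## 6 Conclusion and outlook

Sutherland's condition in several dimensions forces a Frobenius algebra structure on everything except a nilpotent part. In the plane, the solutions missing from [1] come from complex rotations of product states and from the dual numbers. Curves of genus two give none. The new anyonic models have complex potentials, and section 4c shows that this cannot be avoided.

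Three matters remain open.

First, pair functions with kinks along hypersurfaces, such as those of $\delta$-interactions, lie outside our class.

Second, for nondegenerate elliptic curves the potential (4) contains a term in $\zeta^2$, as it already does on the line. Theorem 5 does not cover that potential.

Third, we have not listed the nilpotent solutions with $\dim V_0\ge4$, and new ones do occur. If $t_1+t_2+t_3=0$, the power sums $s_j=\sum t_i^j$ satisfy $21s_5^2-25s_3s_7=0$. In $\mathbb C^5$ choose a null vector $n$, and vectors $m_3,m_5,m_7$ orthogonal to it whose Gram matrix is the matrix of this quadratic form. Then

$$\phi=\sum_{j=3,5,7}\langle m_j,x\rangle\langle n,x\rangle^j$$

solves (3) with $G=0$. A classification in high dimensions would have to account for all such quadratic relations.
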